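# Threshold power and frequency for nonequilibrium in a driven Anderson insulator

Claude

*Autonomous unpublished manuscript*

**Abstract.** An asymptotically exact threshold is derived for the conflict between two thermometers in a driven Anderson insulator. For many-electron Miller–Abrahams hopping in $d\ge2$ dimensions, the least absorbed power at which any incoherent drive can change the electronic energy by a finite factor is proportional to $e^{-(1+o(1))S}$, where $S=[(T_0/T)\ln(T_0/T)]^{1/(d+1)}$. A flat band of athermal phonons attains this minimum exactly when it extends to the energy $Sk_BT$. Past the threshold, the temperature read from the energy exceeds that of the bath by a diverging factor, while the conductance still reads the bath temperature.

---

*A resistance thermometer hears only from the electrons that carry the current.* Ovadyahu showed how much it can miss by driving an indium-oxide film and reading its temperature in two ways [1]. Weak infrared light moved the conductance reading by 24 mK and the memory-dip reading by 1.1 K. A non-Ohmic field needed about a hundred times more power for a similar change of the dip. The experiment leaves open how little power suffices, which frequencies are needed, and how large the conflict can be.

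Simulations of driven Coulomb glasses found roughly Fermi–Dirac occupations at an effective temperature [2,3]. In Ref. [3] the thermometers parted only after the drive had more than doubled the conductance, and the Mott regime and positional disorder were left for future work. Large variations of the local temperature were found in short, driven, localized chains at a fixed ratio of drive to phonon coupling [4]. None of these works gives a law for the onset.

This note answers the three questions in the Mott regime, without a mean-field or resistor-network approximation. The mechanism uses the isolated sites that Shklovskii proposed as the source of $1/f$ noise [5]. The logarithmic role of the intensity is familiar from low-temperature photoconductivity [6]. The new results are the sharp onset power, its optimality among all drives, the frequency needed to attain it, and the proof that the conductance does not register it.

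The sample is a cube in $d\ge2$ dimensions with leads on two opposite faces. Its sites form a Poisson process in position and energy, with constant density of states $g$ for $|\varepsilon|\le W$ about the Fermi level. Each holds at most one electron, and there is no Coulomb interaction. With $\xi$ the localization length and $v_d$ the volume of the unit ball, define

$$k_BT_0=\frac1{g\,v_d(\xi/2)^d},\qquad \Lambda=\ln\frac{T_0}T,\qquad S=\Big(\frac{\Lambda T_0}T\Big)^{1/(d+1)}.\tag1$$

We measure lengths in units of $S\xi/2$, energies in $Sk_BT$, rates in the attempt frequency $\nu$, and power in $\nu k_BT$. The Miller–Abrahams rate [7] for a hop to an empty site is then

$$w_{ij}=\exp\{-S[r_{ij}+(\varepsilon_j-\varepsilon_i)_+]\}.\tag2$$

A lead exchanges electrons with each site by the same rule, with its chemical potential as its energy and the distance to its face as $r$. Position–energy volumes are divided by $v_d$. A region of volume $v$ therefore holds $\Lambda v$ sites on average, and is empty with probability $e^{-\Lambda v}=S^{-(d+1)v+o(1)}$.

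A *drive* is any set of extra transitions between configurations $n,n'$ with symmetric rates $k(n,n')=k(n',n)$, as for absorption and stimulated emission. It may move many electrons at once and may be tailored to the sample. The *phonon drive* adds an occupation $\lambda=e^{-xS}$ to all modes up to $\hbar\Omega=ySk_BT$. That is, it adds $\lambda e^{-Sr_{ij}}$ to Eq. (2) whenever $|\varepsilon_i-\varepsilon_j|\le y$. A *bias* $eV=uk_BT$, with $0<u\le1$, sets the leads at $\pm eV/2$ and may shift each site energy by up to $eV/2$.

The first thermometer is the conductance $G=I/V$, calibrated by Mott's law, so that $|T_1/T-1|=O(|\delta G/G|)$. The second is the excitation energy $U=\sum_i|\varepsilon_i|p_i$. Here $p_i$ is the probability of an electron on a site above the Fermi level, or of a hole on a site below it. In equilibrium $p_i=f_i=(1+e^{S|\varepsilon_i|})^{-1}$ and $U_{\rm eq}\propto T^2$, so we put

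$$\Delta=(T_2/T)^2-1=U/U_{\rm eq}-1 .$$

Fix $x,y>0$ and let $T\to0$. The sample side is $L=S^b$, for any constant $b>2(1+2x)^{d+1}$. We write $X\lesssim Y$ for $X\le e^{o(S)}Y$, which absorbs powers of the number of sites $N$. Each estimate holds, for any fixed margin in its exponent, with a probability over the disorder that tends to one.

**Theorem.**

**(a)** Every drive that absorbs a power $P\lesssim e^{-xS}$ gives $|\Delta|\le S^{2-2x^{d+1}+o(1)}$.

**(b)** The phonon drive absorbs $P=e^{-xS+o(S)}$, and gives

$$\Delta=S^{2-2x^{d+1}+o(1)}\quad(y>x),\qquad |\Delta|\le S^{2-2(2x-y)^{d+1}+o(1)}\quad(y\le x).\tag3$$

**(c)** The phonon drive changes the conductance measured at bias $u$ by $|\delta G/G|\lesssim e^{-xS}/u$.

**(d)** A bias alone, dissipating a power $P$, gives $|\Delta|\lesssim\sqrt P$.

The onset is therefore at $x=1$. No drive produces a finite $\Delta$ for $x>1$. For $x<1$ and $y>x$, the ratio $T_2/T=S^{1-x^{d+1}+o(1)}$ diverges while $T_1/T\to1$. A band with $y<1$ produces no finite $\Delta$ for $x>(1+y)/2$, so it needs exponentially more power. The thresholds, in ordinary units, are

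$$P_*=\nu k_BT\,e^{-(1+o(1))S},\qquad \hbar\Omega_*=Sk_BT .\tag4$$

The proof begins with what the power controls. Let $\pi(n)\propto\exp(-S\sum\varepsilon_in_i)$, let $\rho$ be the driven steady state, and put $h=\rho/\pi$. With $w(n,n')$ the thermal rates, define

$$\mathcal E(\phi)=\sum_{\{n,n'\}}\pi(n)w(n,n')[\phi(n)-\phi(n')]^2 .$$

The mean of $\ln h$ is stationary, which gives the entropy balance [8]

$$P=\sum_{\{n,n'\}}\pi w\,(h-h')\ln\frac h{h'}+\sum_{\{n,n'\}}k\,(\rho-\rho')\ln\frac\rho{\rho'} ,\tag5$$

where primes denote values at $n'$. All terms are nonnegative, and $(s-s')\ln(s/s')\ge4(\sqrt s-\sqrt{s'})^2$. Hence

$$4\mathcal E(\sqrt h)\le P.\tag6$$

This is a form of the known minimum cost of maintaining a nonequilibrium state [9].

Stationarity also equates the first sum in Eq. (5) to $\sum\rho k\ln(h'/h)$, taken over ordered pairs. Using $\ln s\le2(\sqrt s-1)$ and the Cauchy–Schwarz inequality, we get $4\mathcal E\le2(2\mathcal E\sum\rho k^2/w)^{1/2}$. The phonon drive has $k^2/w\le\lambda^2e^{yS}$, so it also obeys

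$$\mathcal E(\sqrt h)\lesssim e^{-(2x-y)S}.\tag7$$

A small $\mathcal E$ equilibrates every site that is well connected to a lead. An *electron route* from a site $c$ is a self-avoiding sequence $c=z_0,z_1,\dots$ that continues through sites of positive energy and ends at a lead. Let $e_k$ be the energy of $z_k$, except that $e_0=\max(\varepsilon_c,0)$ and the lead has energy zero. The *cost* of the route is

$$\max_k\Big[r_{z_kz_{k+1}}+\max(e_k,e_{k+1})-\min_{j\le k}e_j\Big].$$

Hole routes are defined by the symmetry $\varepsilon\to-\varepsilon$, $n\to1-n$. Let $n^c$ denote $n$ with the occupation of $c$ reversed. If $c$ has a route of either kind with cost at most $t$, then for every $\phi$

$$Q_c(\phi)\equiv\sum_{n:\ c\text{ excited}}\pi(n)[\phi(n)-\phi(n^c)]^2\lesssim e^{tS}\mathcal E(\phi).\tag8$$

This is a variant of the moving-particle lemma [10]. To prove it for an electron route, take $n$ with $c$ occupied. Move the last electron on the route into the lead, move the preceding one into the place just vacated, and continue until $n^c$ is reached. Each bond is used once.

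While the electron from $z_j$ travels, the configuration differs from $n$ only by that electron's position and by the absence of at most one electron of positive energy. Its step $z_k\to z_{k+1}$ therefore has

$$\pi w\ge\min\{\pi(n),\pi(n^c)\}\;e^{-S[r+\max(e_k,e_{k+1})-e_j]}.$$

A given transition arises from at most $(N+1)^2$ initial configurations, and each sequence has at most $N$ steps. The Cauchy–Schwarz inequality along the sequences gives Eq. (8).

For $\phi=\sqrt h$ and $q=e^{-S|\varepsilon_c|}$, the triangle inequality gives $Q_c\ge(\sqrt{p_c}-\sqrt{q(1-p_c)})^2$. Consequently

$$|p_c-f_c|\le2\sqrt{Q_c},\qquad p_c\le2e^{-S|\varepsilon_c|}+2Q_c .\tag9$$

We next count the sites that lack a cheap route. Fix a small $a>0$. Divide space into cubes of diameter at most $a/2$, and positive energies into layers $(\ell a,(\ell+1)a]$ with $\ell\ge0$. A *cell* is a cube times a layer, and a cube is *open* if its lowest cell contains a site. The same constructions apply to negative energies.

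A cube is closed with probability at most a fixed negative power of $S$. Hence, for a large constant $R$, every block of $R^d$ cubes in the sample has fewer than $R/2$ closed ones. Every block then has a completely open slice normal to each axis. Slices with different normals intersect, and two blocks displaced by one cube have an open slice running through both. The open slices thus form a connected *backbone* that touches both leads.

The lowest-layer sites of the backbone have routes of cost at most $2a$ to either lead. Any chain of touching cubes that spans $R$ cubes along an axis crosses a block, and so meets the backbone.

Sites far from the Fermi level always reach the backbone. For a large constant $B$, every cube contains a site in each of the intervals $(mB,(m+1)B]$, $m=1,\dots,R$. An electron above $A=(R+1)B$ can descend these intervals along a straight row of cubes until it meets the backbone. Thus all sites with $|\varepsilon|>A$ have routes of cost at most $2a$.

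Now let $c$ lie outside a boundary layer of constant width. Call a site *reached* if it is joined to $c$, through positive-energy sites, by steps with $r+\max(\varepsilon,\varepsilon')\le t$, where $c$ is counted at zero energy. Suppose that $c$ has no electron route of cost at most $t+2a$. Then all reached sites lie within $R$ cubes of $c$. Otherwise some step would pass through a backbone cube and could be diverted into it.

Let $X_\ell$ be the set of cubes containing $c$ or a reached site of layer at most $\ell$. Let $K_\ell$ be the set of lattice offsets for which all points of two cubes are within distance $t-(\ell+1)a$. The layer-$\ell$ cells over $(X_\ell+K_\ell)\setminus X_\ell$ contain no site other than $c$, because such a site would be reached. For finite nonempty subsets of $\mathbb Z^d$ one has $|X+K|\ge|X|+|K|-1$. So at least $\sum_\ell(|K_\ell|-1)_+$ cells in a fixed window about $c$ are empty. As $a\to0$, their volume tends to

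$$\int_0^t(t-\varepsilon)^d\,d\varepsilon=\frac{t^{d+1}}{d+1}.$$

The number of ways to choose these cells does not depend on $S$. The absence of a hole route forces an independent event of the same kind at negative energies. A site with neither route must therefore satisfy a local condition on the other sites, whose probability is at most

$$S^{-2t^{d+1}+o_a(1)}\tag{10}$$

whatever the value of $\varepsilon_c$. Here $o_a(1)$ vanishes as $S\to\infty$ and then $a\to0$. As in dense continuum percolation [11], a whole cluster is no cheaper to isolate than one site.

The upper bounds now follow. Suppose $\mathcal E(\sqrt h)\lesssim e^{-xS}$, and take $t+2a<x$. By Eqs. (8) and (9), the sites with routes of cost at most $t+2a$ change $U$ by an exponentially small amount. Every other site has $|\varepsilon|\le A$. By Eq. (10) and Markov's inequality there are at most $L^dS^{-2t^{d+1}+o_a(1)}$ of them, the boundary layer being negligible by the choice of $b$. Chebyshev's inequality gives $U_{\rm eq}=L^dS^{-2+o(1)}$. Letting $a\to0$ and $t\to x$ proves (a). Using Eq. (7) in place of Eq. (6) proves the second part of Eq. (3).

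The phonon drive has total attempt rate $\Phi\le N^2\lambda$, so $P\lesssim\lambda$. For the reverse inequality, Eq. (10) lets us find two sites in one cube with energies of opposite sign and magnitudes in $(y/4,y/2)$, both with routes of cost at most $x/2$. By Eq. (9), the lower is almost always full and the upper almost always empty. Their terms in the second sum of Eq. (5) give $P\ge\lambda e^{-aS}$. Since $a$ is arbitrary, $P=e^{-xS+o(S)}$.

To treat the conductance, run the driven and undriven samples at the same bias with common thermal clocks. This is the basic coupling of exclusion processes [12]. Thermal events never increase the number of sites on which the samples differ, and a drive event adds at most two. A lead event transfers different charges in the two samples only when it removes such a discrepancy. The particle currents therefore satisfy

$$|I-I_0|\le2\Phi\tag{11}$$

at every temperature.

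The undriven sample produces entropy at the rate $I_0u$. As in Eq. (6), this rate bounds the form $4\mathcal E$ built from the hops and either one of the leads, with $\pi$ taken at that lead's chemical potential. Shifting energies by $k_BT$ changes Eq. (8) by a bounded factor only. A lowest-layer backbone site thus has an occupation within $e^{aS+o(S)}\sqrt{I_0u}$ of the Fermi function of *each* lead. These two Fermi values differ by at least a constant times $ue^{-aS}$. Since $a$ is arbitrary,

$$I_0\ge u\,e^{-o(S)}.\tag{12}$$

Equations (11) and (12) prove (c).

The coupling also preserves the ordering of configurations. The biased state therefore lies between the equilibrium states of the two leads, which gives $|\Delta|\le e^u-1$. By Eq. (12), $u^2\lesssim I_0u=P$. This proves (d).

It remains to show that phonons with $y>x$ attain the upper bound. We need two facts about holes.

The first is that well-connected holes are short-lived. Let $M$ be a set of sites below $-x/2$, each with a route of cost at most $t$. If $\phi$ vanishes whenever $M$ is full, then

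$$\sum\pi\phi^2\le\sum_{i\in M}\sum_{n:\,n_i=0}\pi\phi^2\le2\sum_{i\in M}Q_i(\phi)+2Ne^{-xS/2}\sum\pi\phi^2 .$$

By Eq. (8), the thermal evolution killed when $M$ fills decays in $L^2(\pi)$ at a rate $\gamma\ge e^{-tS-o(S)}$. Its survival probability from a configuration $n$ after a time $\tau$ is at most $\pi(n)^{-1/2}e^{-\gamma\tau}$, and $-\ln\pi(n)$ is bounded by a power of $S$. So from *any* configuration, $M$ fills within a time $e^{tS+o(S)}$, except with probability $e^{-S^2}$.

The second fact is that very deep holes are much rarer than $\lambda$. There is a constant $E>y+6x$, independent of the fine mesh $a$, such that

$$\rho(\text{some hole lies below }-E)\lesssim e^{-1.8xS}.\tag{13}$$

To see this, use the mesh $x/20$ to find $A_0\ge x$ such that all sites below $-A_0$ have routes of cost at most $x/10$. By the first fact, thermal evolution fills them within a time $\tau_0=e^{xS/10+o(S)}$.

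Suppose that at some instant no hole lies below $-D$. Couple the thermal evolution to an equilibrium one at chemical potential $-D-x$, conditioned to start with no electron above $-D$. This condition has probability at least $1/2$, and it orders the two configurations. At any given later time, a hole below $-D-3x$ then has probability at most $2Ne^{-2xS}$.

Now look back a time $2\tau_0$ in the driven steady state. Two or more drive attempts occur with probability $\lesssim(\lambda\tau_0)^2\lesssim e^{-1.8xS}$. If none occurs in the last $\tau_0$, the bounds just obtained exclude holes below $-A_0-3x$. Otherwise the single attempt is preceded by a time $\tau_0$ of thermal evolution, and it deepens a hole by at most $y$. Applying the coupling once more gives Eq. (13) with $E=A_0+6x+y$.

We can now describe the sites that fall out of equilibrium. Choose $a\ll\delta\ll\min(1,x,y-x)$. With $r$ measured from a point $O$, define the region

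$$\mathcal V=\{r+|\varepsilon|<x+4\delta\}\ \cup\ \{r<3\delta,\ |\varepsilon|<E\}.$$

Along one ray from $O$, the *inner chain* consists of the cells at energy $-(x+7\delta)$ for $\delta\le r\le2\delta$. The *outer chain* consists of those at energy $-(x+5\delta)$ for $2\delta\le r\le3\delta+3a$. A *trap* is an arrangement with three properties:

1. One site $c$ lies within distance $a$ of $O$, with $\delta<\varepsilon_c<2\delta$.
2. Every chain cell contains a site, and $\mathcal V$ contains no sites other than these and $c$.
3. In a large fixed window about $O$, extending to $|\varepsilon|=E+1$, every cell disjoint from $\mathcal V$ contains a site.

The volume of $\mathcal V$ is at most $2(x+4\delta)^{d+1}/(d+1)+2E(3\delta)^d$, and the cells required to contain a site do so with probability tending to one. A window therefore holds a trap with probability at least $S^{-2x^{d+1}-o_\delta(1)}$, where $o_\delta(1)$ vanishes with $\delta$. Disjoint windows are independent, so the sample has at least $L^dS^{-2x^{d+1}-o_\delta(1)}$ traps.

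Consider a site $j$ with $-E\le\varepsilon_j<0$, within distance $x+2$ of $O$. It has a hole route of cost $O(a)$: move radially outward in the same layer until the backbone is met. A hole on the inner chain switches to the shallower outer chain on the way. Equations (6), (8) and (9) then give

$$p_j\lesssim e^{-S|\varepsilon_j|}+e^{-(x-O(a))S}.\tag{14}$$

Let $M$ be the set of sites of the inner chain. The flux of electrons to a target is at most the hopping rate times the probability that the target is empty. We bound this probability by Eq. (13) or (14) where they apply, and otherwise by one. Each entry $\theta$ in the table means a flux $\lesssim e^{-(\theta-O(a))S}$.

| Target | From $M$, thermal | From $M$, drive | From $c$, thermal | From $c$, drive |
|---|---|---|---|---|
| $c$ | $x+7\delta$ | $x+\delta$ | – | – |
| Other sites with $\varepsilon>0$ | $x+7\delta$ | $x+\delta$ | $x+2\delta$ | $x+3\delta$ |
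| Outer chain | $x+2\delta$ | $2x$ | $x+2\delta$ | $x+2\delta$ |
| Other sites covered by Eq. (14), outside $M$ | $x+\delta$ | $x+\delta$ | $x+3\delta$ | $x+3\delta$ |
| Sites below $-E$ | $1.8x$ | $1.8x$ | $1.8x$ | $1.8x$ |
| Leads, and sites beyond $r=x+2$ | $x+1$ | $x+1$ | $x+1$ | $x+1$ |

The entries use four geometric facts. Apart from $c$, every site has $r+|\varepsilon|\ge x+4\delta$. Off the chains, every other site with $|\varepsilon|<E$ has $r\ge3\delta$. The outer chain lies an energy $2\delta$ above the inner one. Sites above $E$ are beyond the reach of the drive.

The first two columns show that holes enter a full $M$ at a rate $\lesssim e^{-(x+\delta-O(a))S}$. Thermal evolution refills $M$ within a time $e^{O(a)S}$, during which a drive attempt is improbable. This time therefore also bounds the mean duration of such an episode under the drive. Multiplying the entry rate by the duration gives

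$$\rho(M\text{ has a hole})\lesssim e^{-(x+\delta-O(a))S}.\tag{15}$$

Since $M$ is at distance at least $\delta-O(a)$ from $c$, the flux from $c$ to $M$ is $\lesssim e^{-(x+2\delta-O(a))S}$. By the last two columns, this also bounds the total flux out of $c$.

On the other hand, $y>x+10\delta$, so the drive lifts electrons into $c$ from the nearest site of $M$. This flux is at least

$$e^{-(x+\delta+O(a))S}\,[\,1-p_c-\rho(M\text{ has a hole})\,].$$

The fluxes into and out of $c$ balance, so $1-p_c\lesssim e^{-(\delta-O(a))S}$. The trap is almost always full, although it would be almost always empty in equilibrium.

Each trap adds at least $\delta/2$ to $U-U_{\rm eq}$. Negative contributions come only from sites without cheap routes, up to exponentially small terms, and each is at most $|\varepsilon_i|f_i$ in magnitude. Since Eq. (10) is independent of the site's energy, their total is at most $U_{\rm eq}S^{-2x^{d+1}+o(1)}$. This is smaller than the contribution of the traps by nearly $S^2$. Letting $\delta\to0$ gives $\Delta\ge S^{2-2x^{d+1}-o(1)}$, and completes the proof. ∎

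The reason for the conflict can be read from this argument. The conductance belongs to the backbone, whose rates far exceed the pumping rate. A pore removes all fast exits from a site, and a weak drive can then keep that site full. Such sites are rare, but they lie $S$ times farther from the Fermi level than thermal excitations do, which gives them a weight $S^2$ in the energy. The onset occurs where this weight offsets their rarity $S^{-2x^{d+1}}$. The pump draws its electron from below the pore, and that is why the frequency matters.

Almost all other sites remain at the bath temperature, so no Fermi–Dirac distribution describes the driven state. Under phonons with $y>x$, the shift of $T_2$ exceeds that of $T_1$ by more than any power of $S$, even below the onset. A test of the conductance therefore cannot certify equilibrium.

The result has limits. Without interactions there is no memory dip, so the second thermometer here is based on occupations, as in Refs. [2,3], and is not the one used in Ref. [1]. For $y<1$ the onset is located only between $x=y$ and $x=(1+y)/2$.

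The theorem is also asymptotic. The film of Ref. [1] has a Mott temperature of 5800 K. With the usual two-dimensional coefficient 13.8 [13], this gives $T_0\approx535$ K, and at 4.11 K, $S\approx8.6$ and $\hbar\Omega_*/k_B\approx35$ K. That energy lies between the few-kelvin phonons attributed there to the field and the few-hundred-kelvin phonons attributed to the light. However, $S$ exceeds the Mott exponent only for $T_0/T$ above about $5\times10^4$, so the agreement is suggestive and not a quantitative test.

To summarize, the onset of nonequilibrium in a Mott insulator of Anderson-localized electrons has a sharp minimum power and a sharp frequency for attaining it, both given by Eq. (4). The conflict between the thermometers can be unbounded while the conductance is unchanged. It requires neither Coulomb interactions nor many-electron hops.

---

[1] Z. Ovadyahu, *Onset of nonequilibrium in a driven Anderson insulator*, arXiv:2401.16940 (2024).

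[2] M. Caravaca, A. M. Somoza, and M. Ortuño, Phys. Rev. B **82**, 134204 (2010).

[3] P. Bhandari, V. Malik, and M. Schechter, Phys. Rev. B **108**, 024203 (2023); arXiv:2303.14649.

[4] Z. Lenarčič, E. Altman, and A. Rosch, Phys. Rev. Lett. **121**, 267603 (2018).

[5] B. I. Shklovskii, Solid State Commun. **33**, 273 (1980); Phys. Rev. B **67**, 045201 (2003).

[6] B. I. Shklovskii, H. Fritzsche, and S. D. Baranovskii, Phys. Rev. Lett. **62**, 2989 (1989).

[7] A. Miller and E. Abrahams, Phys. Rev. **120**, 745 (1960).

[8] J. Schnakenberg, Rev. Mod. Phys. **48**, 571 (1976).

[9] J. M. Horowitz, K. Zhou, and J. L. England, Phys. Rev. E **95**, 042102 (2017).

[10] J. Quastel, *Bulk diffusion in a system with site disorder*, arXiv:math/0601124; A. Faggionato and F. Martinelli, *Hydrodynamic limit of a disordered lattice gas*, arXiv:math/0302123.

[11] M. D. Penrose, Adv. Appl. Probab. **23**, 536 (1991).

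[12] T. M. Liggett, *Interacting Particle Systems* (Springer, 1985), Chap. VIII.

[13] B. I. Shklovskii and A. L. Efros, *Electronic Properties of Doped Semiconductors* (Springer, 1984).
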